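\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ddb}{\partial\overline{\partial}}
\newcommand{\Cpf}{$\mathcal{C}^\infty$-pure-and-full}
\newcommand{\Cp}{$\mathcal{C}^\infty$-pure}
\newcommand{\Cf}{$\mathcal{C}^\infty$-full}
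\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} \textit{#2}}

\title[Cohomological decomposition and large deformations]{On cohomological decomposition and large deformations of Moishezon manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Small deformations of a Moishezon manifold always have a Hodge decomposition. We prove that deformations in the large can lose it. There is a simply connected Moishezon threefold that is deformation equivalent, through unobstructed manifolds with constant Hodge numbers, to a threefold whose third cohomology group does not decompose by type. A second Moishezon threefold deforms to a manifold whose Fr\"olicher spectral sequence does not degenerate at the first step. Both examples come from a change of sign of the Paneitz operator along a curve of Kleinian groups.
\end{abstract}

\maketitle

\section{Introduction}
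Let $X$ be a compact complex manifold, and let $H^{(p,q)}(X)\subseteq H^{p+q}_{dR}(X;\C)$ be the space of classes containing a closed $(p,q)$-form. Then $X$ is called \emph{complex-\Cp} at the $k$-th stage if the sum
$$
\sum_{p+q=k}H^{(p,q)}(X)\;\subseteq\;H^k_{dR}(X;\C)
$$
is direct, and \emph{complex-\Cf} at the $k$-th stage if the inclusion is an equality. Using real forms of type $(p,q)+(q,p)$ instead, one obtains the \Cp\ and \Cf\ conditions of T.-J. Li and W. Zhang \cite{LZ}. All these conditions follow from the $\ddb$-Lemma, as does the degeneration of the Fr\"olicher spectral sequence at $E_1$. They therefore hold on K\"ahler manifolds, on Moishezon manifolds, and more generally in Fujiki's class $\mathcal C$, see \cite{DGMS}.

D. Angella and A. Tomassini showed in \cite{AT} that the decomposition by type can be destroyed by a small deformation of the Iwasawa manifold. The $\ddb$-Lemma behaves better, since it is an open condition (see \cite{AT2}). It is not a closed one, by work of D. Angella and H. Kasuya \cite{AK}. In a holomorphic family it fails on a real analytic set, and W. Xia has announced a family of torus bundles for which this set is a union of real arcs, see \cite{Xia}. These examples are nilmanifolds, solvmanifolds and flat torus bundles, and their constructions do not start from an algebraic manifold.

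On the algebraic side, F. Campana \cite{Ca} and C. LeBrun and Y.-S. Poon \cite{LP} found Moishezon threefolds with small deformations outside the class $\mathcal C$. By openness, these deformations keep the Hodge decomposition and the Hodge numbers. This raises the question whether Hodge theory survives in the whole deformation class of a manifold of class $\mathcal C$. Here two manifolds are \emph{deformation equivalent} if they are joined by a finite chain of proper holomorphic submersions over connected bases. (For recent work on families having a K\"ahler fibre, see \cite{LS}.)

We show that the answer is negative in dimension three, the first possible one.

\medskip\noindent
{\bfseries Theorem \ref{thm:main}.} {\itshape There is a simply connected Moishezon threefold that is deformation equivalent to a threefold $X$ with
$$H^{(2,1)}(X)\cap H^{(1,2)}(X)\neq\{0\}.$$
The threefold $X$ is neither complex-\Cp\ nor complex-\Cf\ at the third stage. The families joining the two manifolds can be chosen with smooth bases and constant Hodge numbers, and with $H^2(T)=0$ on every fibre.}
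\medskip

As every fibre is unobstructed, the deformation never passes from one component of a Kuranishi space to another. Products give examples in all higher dimensions, and also for the real notions of Li and Zhang (Corollary \ref{cor:products}). The other half of Hodge theory fails as well.

\medskip\noindent
{\bfseries Theorem \ref{thm:jump}.} {\itshape There is a simply connected Moishezon threefold with $b_3=0$ that is deformation equivalent, through manifolds with $H^2(T)=0$, to a threefold with $h^{2,1}>0$. Hence neither the Hodge numbers of a Moishezon manifold nor the degeneration of its Fr\"olicher spectral sequence is preserved by deformations in the large.}
\medskip

Our construction does not provide a K\"ahler starting point, and the question for deformation classes of K\"ahler manifolds is not settled here.

The proofs build on several known ideas. M. Eastwood and M. Singer \cite{ES} related the Fr\"olicher spectral sequence of a twistor space to the Paneitz operator; we reprove the case that we need. We use the connected sums of S. Donaldson and R. Friedman \cite{DF}, their flat version due to Ma. Kato \cite{Ka}, and their equivariant version due to H. Pedersen and Y.-S. Poon \cite{PP}. Our Moishezon manifolds are modelled on the twistor spaces of C. LeBrun \cite{Le}. The idea of varying a Kleinian orbifold to change the sign of a conformal invariant comes from C. LeBrun and B. Maskit \cite{LM}.

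The two main steps are the following. First, we produce a jump of Hodge numbers on a Kleinian threefold which, up to flops, deforms to a Moishezon one. Second, we take connected sums with a threefold having $b_3=2$. Each sum reduces the jump while keeping a certain determinant equal to zero. Once the jump has disappeared, the vanishing of this determinant means that a $(2,1)$-class violates the Hodge--Riemann inequality. The decomposition must then break down somewhere on the way to the Moishezon fibre.

Section \ref{sec:lines} sets up the threefolds that we use and constructs the Moishezon examples. Section \ref{sec:klein} studies the Kleinian threefolds and proves Theorem \ref{thm:jump}. Section \ref{sec:inst} proves Theorem \ref{thm:main}.

\section{Cohomological decomposition on threefolds containing a line}\label{sec:lines}
We write $H^k(X)=H^k_{dR}(X;\C)$ and $H^{p,q}(X)=H^q(X,\Omega^p)$. A \emph{line} in a complex threefold is a smooth rational curve with normal bundle $\cO(1)^{\oplus2}$. Lines move in smooth four-dimensional families, which cover an open set.

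\begin{defi}
An \emph{admissible triple} $\xi=(X,\ell,C)$ consists of:
\begin{itemize}
\item a compact connected complex threefold $X$ with $H^q(X,\cO)=0$ for $q>0$;
\item a line $\ell\subset X$;
\item a possibly empty disjoint union $C\subset X\setminus\ell$ of smooth rational curves with normal bundles of degree $-2$.
\end{itemize}
We require that $H^2(X,T_X)=0$ and that $H^1(X,T_X)\to H^1(C,N_C)$ be onto. Equivalently, $H^2$ of the sheaf of vector fields tangent to $C$ vanishes. We call $\xi$ \emph{floppable} if each component of $C$ has normal bundle $\cO(-1)^{\oplus2}$. We denote by $\cL$ the connected component of $\ell$ in the space of lines disjoint from $C$.
\end{defi}

The curves $C$ serve only to keep track of some flops. The bundle $\Omega^p_X$ is negative on every line for $p>0$, so $H^{p,0}(X)=0$. By Serre duality, the Fr\"olicher spectral sequence reduces to the exact sequence
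\begin{equation}\label{eq:fr}
0\to H^2\to H^{1,1}\to H^{2,1}\to H^3\to H^{1,2}\to H^{2,2}\to H^4\to0 .
\end{equation}
We set
$$
m=h^{1,1}-b_2,\qquad g=\tfrac12b_3,\qquad F=\ker\left(H^3\to H^{1,2}\right),\qquad h(\alpha,\beta)=-i\int_X\alpha\wedge\bar\beta .
$$

\begin{lem}\label{lem:hodge}
Let $(X,\ell,C)$ be admissible.
\begin{enumerate}
\item[(i)] We have $\dim F=g$ and $h^{2,1}=h^{1,2}=g+m$. The spectral sequence degenerates at $E_1$ if and only if $m=0$.
\item[(ii)] We have $H^{(3,0)}=0$ and $H^{(2,1)}=F$. If $h|_F$ is degenerate, then $F\cap\bar F\neq0$ and $F+\bar F\neq H^3$.
\item[(iii)] If $X$ is Moishezon, then $m=0$, the form $h|_F$ is positive definite, and $\pi_1(X)=1$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from \eqref{eq:fr} and duality.

A class in $F$ has a closed representative of type $(3,0)+(2,1)$. Since $H^{0,3}=0$, its $(3,0)$-part is $\partial\beta$ for some $\beta$, and we may subtract $d\beta$. Thus $F=H^{(2,1)}$. This subspace is Lagrangian, so the radical of $h|_F$ is $F\cap\bar F$. This gives (ii).

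For (iii), degeneration holds by \cite{DGMS}. A projective modification of $X$ contains a line, so it is rationally connected and hence simply connected. Its third cohomology is then primitive, and the Hodge--Riemann relations apply.
\end{proof}

The Kuranishi space of $X$ is smooth. By admissibility, so is the relative Douady space of $\ell\cup C$ over it. Hence $\xi$ has a deformation over a ball $S(\xi)$ which has admissible fibres and is complete at every point. Let $\sim$ be the equivalence relation generated by declaring all fibres over $S(\xi)$ equivalent. The fibres of any connected family of admissible triples are then equivalent.

\begin{lem}\label{lem:zar}
Let $\mathcal P$ be one of the properties ``$m=0$'' and ``floppable''. Suppose that an equivalence class contains a triple with $\mathcal P$. Then $\mathcal P$ holds on a dense open subset of $S(\xi)$ for each $\xi$ in the class. Moreover, any two triples of the class with $\mathcal P$ are joined by a chain of families over connected manifolds, all of whose fibres are admissible and have $\mathcal P$.
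\end{lem}
\begin{proof}
In any family, $\mathcal P$ fails on an analytic subset. So the locus $S(\xi)^\circ$ where it holds is either empty, or dense and connected. Let $\eta$ be a fibre over $S(\xi)$. Near $\eta$, each of the families over $S(\xi)$ and $S(\eta)$ is induced from the other. Hence $S(\xi)^\circ$ and $S(\eta)^\circ$ are either both empty or have a common fibre. The claims follow by induction along a chain.
\end{proof}

If $\xi$ is floppable, let $X^+$ be the flop of $X$ along $C$ and put $\xi^+=(X^+,\ell,\emptyset)$. For a small resolution $X\to V$ of ordinary double points, the direct image of $T_X$ is $T_V$ and the higher direct images vanish \cite{Fr2}. Therefore
\begin{equation}\label{eq:small}
H^2(X,T_X)=H^2(V,T_V),
\end{equation}
and $\xi^+$ is admissible. The manifolds $X$ and $X^+$ have a common blow-up along rational curves, so they have the same $m$ and the same $(H^3,F,h)$. Flops can be performed in families. Thus, by Lemma \ref{lem:zar},
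\begin{equation}\label{eq:flop}
\xi\sim\eta\quad\Longrightarrow\quad\xi^+\sim\eta^+\qquad\text{for floppable }\xi,\eta .
\end{equation}

We now recall connected sums. The blow-up $\widetilde X$ of $X$ along a line $\ell$ has exceptional divisor $Q=\ell\times\PP^1$, with normal bundle $N_Q=\cO(1,-1)$. Let $\xi_j=(X_j,\ell_j,C_j)$, $0\le j\le r$, be admissible. Choose pairwise disjoint lines $\lambda_1,\dots,\lambda_r\in\cL(\xi_0)$, disjoint from $\ell_0$. Blow up $X_0$ along them, and blow up $X_j$ along $\ell_j$ for $j\geq1$. Identify the exceptional divisors over $\lambda_j$ and $\ell_j$ by an isomorphism that exchanges the two rulings. The result is a normal crossing space $X_*$ with double locus $\bigcup Q_j$. It contains $\ell_0$ and $C=\bigcup C_j$.

\begin{prop}[cf. \cite{DF,Fr}]\label{prop:sum}
The triple $(X_*,\ell_0,C)$ has a complete deformation $\cX\to S$ over a ball, given near $Q_j$ by $xy=t_j$, where the $t_j$ are part of a coordinate system on $S$. Its smooth fibres are admissible. Their equivalence class $\xi_0\#(\xi_1,\dots,\xi_r)$ depends only on the classes of the $\xi_j$, and it equals $\bigl(\xi_0\#(\xi_1,\dots,\xi_{r-1})\bigr)\#\xi_r$.
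\end{prop}
\begin{proof}
Let $\Theta$ be the sheaf of vector fields on $X_*$ tangent to $C$. Let $\Theta_j$ be the sheaf of vector fields on $\widetilde X_j$ tangent to $C_j$ and to the exceptional divisors. There is an exact sequence
$$0\to\Theta\to\bigoplus_j\Theta_j\to\bigoplus_{j\geq 1} T_{Q_j}\to0 .$$
The cohomology of $\Theta_j$ is that of the vector fields on $X_j$ tangent to $C_j$ and to the blown-up lines. As $H^1(\PP^1,\cO(1))=0$, we get $H^2(\Theta_j)=0$. As $H^1(T_{Q_j})=0$, we get $H^2(\Theta)=0$.

Furthermore $\mathcal Ext^1(\Omega^1_{X_*},\cO)=\bigoplus\cO_{Q_j}$, which has no $H^1$. Hence $\mathrm{Ext}^2(\Omega^1_{X_*},\cO)=0$, and $\mathrm{Ext}^1(\Omega^1_{X_*},\cO)$ maps onto $\bigoplus H^0(\cO_{Q_j})\oplus H^1(N_C)$. This gives the first assertion. These conditions are open. So is the vanishing of $H^q(X_*,\cO)$ for $q>0$, which follows from Mayer--Vietoris. Thus the smooth fibres are admissible.

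The set $\{t_1\cdots t_r\neq0\}$ is connected, and the family is complete at all nearby points \cite{Bi}. So the class of the smooth fibres is locally constant as the $\xi_j$, the lines $\lambda_j$ and the gluing maps vary. The last two choices form connected spaces. The final assertion follows by smoothing $Q_1,\dots,Q_{r-1}$ first.
\end{proof}

\begin{ex}\label{ex:XB}
Let $\Sigma=\{z_0z_3=z_1z_2\}\subset\PP^3$, with rulings $u=z_1/z_0$ and $v=z_2/z_0$. Let $B=\Sigma\cap\{q=0\}$ be cut out by a quadric. Assume that $B$ is smooth or nodal, and choose coordinates so that $[1:0:0:0]\notin B$. The threefold
$$V_B=\{z_0z_3=z_1z_2,\;\;xy=q(z)\}\subset\PP^5$$
has ordinary double points at the coordinate points $p_x$, $p_y$ and over the nodes of $B$. Let $X_B$ be a small resolution given by the graph of $u$ near $p_x$ and by the graph of $v$ near $p_y$.

We have charts $(u,\eta,\zeta)=(u,z_0/x,z_2/x)$ and $(v,\eta',\zeta')=(v,z_0/y,z_1/y)$. With $q=q(1,u,v,uv)$, they are related by
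$$v=\zeta/\eta,\qquad \eta'=1/(q\eta),\qquad \zeta'=u/(q\eta).$$
So the conic $\ell$ given by $u=\zeta=0$ and by $v=\zeta'=0$ is a line. The $\C^*$-action $(x,y,z)\mapsto(\mu^{-1}x,\mu y,z)$ lifts to $X_B$ and preserves $\ell$. Its weights on $(u,\eta,\zeta)$ are $(0,1,1)$.

Suppose that $B$ is smooth. In the exact sequence
$$0\to T_{V_B}\to T_{\PP^5}|_{V_B}\to\cO_{V_B}(2)^{\oplus2}\to\C_{p_x}\oplus\C_{p_y}\to0,$$
the last map is onto on global sections: perturb the first equation by $x^2$ and $y^2$. Also $H^1(\cO_{V_B}(2))=0=H^2(T_{\PP^5}|_{V_B})$. By \eqref{eq:small}, the triple $(X_B,\ell,\emptyset)$ is admissible. Blowing up the two exceptional curves gives a conic bundle over $\Sigma$, which is a $\PP^1$-bundle blown up along a copy of the elliptic curve $B$. So $X_B$ is Moishezon and $g(X_B)=1$.
\end{ex}

\begin{ex}\label{ex:Z}
For small $c\in\C$, let $Z_c\subset\PP^5\times\PP^1_\alpha\times\PP^1_\beta$ be defined by
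$$
\begin{pmatrix}x&w+cw'\\ w-cw'&y\end{pmatrix}\alpha=0,\qquad
\begin{pmatrix}x'&w'+cw\\ w'-cw&y'\end{pmatrix}\beta=0 .
$$
This is a family of $\PP^1$-bundles $\PP(\mathcal V_c)$ over $\PP^1\times\PP^1$, with $\mathcal V_0=\cO(-2,0)\oplus\cO(0,-2)$. Thus $Z_0$ is obtained from $\PP^3$ by blowing up the two fixed lines of $\mathrm{diag}(1,1,-1,-1)$ and dividing by this involution.

Let $\ell\subset Z_0$ be the image of a general line of $\PP^3$. Let $C=\{p_y\}\times\{[1:0]\}\times\PP^1$. This curve lies in every $Z_c$, and in $Z_0$ it is a fibre of an exceptional divisor. The triple $(Z_0,\ell,C)$ is admissible, by the case $k=1$ of Lemma \ref{lem:Y} below, whose proof of admissibility does not use this example. Hence so are its deformations $(Z_c,\ell,C)$.

For $c\neq0$, the image of $Z_c$ in $\PP^5$ is $V_{B_c}$, where $\Sigma=\{x'y'=w'^2-c^2w^2\}$ and $B_c=\Sigma\cap\{w^2=c^2w'^2\}$ is a pair of transverse conics. The map $Z_c\to V_{B_c}$ is a small resolution that uses the same ruling $\beta$ at $p_x$ and at $p_y$. So $Z_c$ is floppable, and its flop is $X_{B_c}$. We claim that, as triples,
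\begin{equation}\label{eq:Zflop}
Z_c^+\sim X_{B_c}.
\end{equation}
Only the marked lines need to be compared. A general small deformation of the line of Example \ref{ex:XB} avoids the exceptional curves. In the charts above one reads off that it has degrees $(1,1,2)$ with respect to $\alpha$, $\beta$ and $\cO_{\PP^5}(1)$. The marked line of $Z_c$ has the same degrees.

A smooth rational curve of these degrees amounts to a smooth $(1,1)$-curve $G$ together with a subbundle $\cO(-2)\subset\mathcal V_c|_G$. Such a subbundle exists exactly when $\mathcal V_c|_G\simeq\cO(-2)^{\oplus2}$. So these curves form a $\PP^1$-bundle over a Zariski open subset of $\mathrm{PGL}_2(\C)$. The lines avoiding $C$ form a Zariski open subset of this bundle, hence a connected family. This proves \eqref{eq:Zflop}.
\end{ex}

\begin{thm}\label{thm:moish}
Let each of $B_1,\dots,B_r$ be either smooth or one of the curves $B_c$. Then the class $\PP^3\#(X_{B_1},\dots,X_{B_r})$ contains a Moishezon threefold.
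\end{thm}
\begin{proof}
Let $\C^*$ act on $\PP^3=\PP(\C^2\oplus\C^2)$ by $[a:b]\mapsto[a:\mu b]$. Take for the $\lambda_j$ disjoint lines joining the two fixed lines. At the point $\lambda_j\cap\{b=0\}$ there are coordinates $(u,\eta,\zeta)$ of weights $(0,1,1)$ with $\lambda_j=\{u=\zeta=0\}$, exactly as in Example \ref{ex:XB}.

On both sides, $Q_j$ has product coordinates $(\eta,\zeta/u)$ of weights $(1,1)$, and normal coordinate $u$ of weight $0$. We glue by exchanging the two product coordinates. Then the circle acts on $X_*$, and it acts trivially on each $H^0(\cO_{Q_j})$. For a compact group, the tangent and obstruction spaces for equivariant deformations are the invariant parts of the usual ones \cite{Cath,PP}. So there is a smoothing $\cX\to\Delta$ over a disc with a fibrewise circle action. On each fibre it extends to a $\C^*$-action.

Let $H=\cO_{\PP^5}(1)$ on $X_{B_j}$, linearized so that the $z_i$ are invariant. Let $I$ be the ideal of $\ell$. The sheaf $H/I^3H$ has graded pieces $\cO(2)$, $\cO(1)^{\oplus2}$, $\cO^{\oplus3}$. Hence it has no $H^1$, and its invariant sections have the basis
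$$z_0=x\eta,\qquad z_1=xu\eta,\qquad z_2=x\zeta,\qquad z_3=xu\zeta .$$
These also form a basis of the invariant sections of $H$, and $H$ has no higher cohomology. So $I^3H$ has no invariant cohomology. The same then holds for $H(-3Q_j)$ on $\widetilde X_{B_j}$.

The bundle $\cO_{\PP^3}(2)$ on the central component and the bundles $H(-2Q_j)$ on the others agree along the $Q_j$. They define a line bundle on $X_*$, which extends to a line bundle $\cH$ on $\cX$ because $H^2(X_*,\cO)=0$. Since $H^1(\cX,\cO)=0$, the generator of the action lifts to $\cH$. Prescribing an integral weight along a section of fixed points makes this lift a linearization. We choose the weight so that the four sections $a_ib_j$ of $\cO_{\PP^3}(2)$ are invariant. At the origin of $Q_j$, the local generators $a_0^2$ and $xu^2$ have the same weight. So on $H$ we recover the linearization above.

The kernel of the restriction of $\cH|_{X_*}$ to the central component is $\bigoplus H(-3Q_j)$. Therefore
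$$H^q(X_*,\cH)^{S^1}=H^q(\PP^3,\cO(2))^{S^1}\qquad\text{for all }q .$$
This vanishes for $q>0$, so the sections $a_ib_j$ extend to invariant sections on the nearby fibres $X_t$. Their ratios give two independent invariant meromorphic functions on $X_t$.

Suppose that $X_t$ has algebraic dimension $2$. Then the general fibre of its algebraic reduction is an elliptic curve \cite[Theorem 12.4]{Ue}, and it is birational to the closure of a $\C^*$-orbit. But $X_t$ has a fixed point of weights $(0,1,1)$. Every orbit near this point has a limit as $\mu\to0$, so the curve would be rational. This contradiction shows that $X_t$ is Moishezon.
\end{proof}

Flops commute with connected sums, since they take place away from the double locus. Combining the results above, we obtain the following.

\begin{cor}\label{cor:class}
Let $B$ be smooth, and let $\mathcal K_{k,r}$ be the class of the sum of $\PP^3$ with $k$ copies of $Z_0$ and $r$ copies of $X_B$. Then $\mathcal K_{k,r}$ contains floppable triples. The flop of each of them is equivalent to a Moishezon threefold.
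\end{cor}

\section{Non-degeneration along a curve of Kleinian threefolds}\label{sec:klein}
Fix distinct points $p_1,\dots,p_k$ of $\R^4=\mathbb H$. Let $\varepsilon>0$ be such that the closed balls of radius $\varepsilon$ about them are disjoint, and let $D\subset S^4$ be the complement of the open balls. The orientation-preserving conformal involutions
$$\sigma_j(x)=p_j+\varepsilon^2(x-p_j)^{-1}$$
generate a Kleinian group $\Gamma\simeq\Z/2*\dots*\Z/2$ with fundamental domain $D$.

Let $M$ be the quotient of the domain of discontinuity by the subgroup of even words. It is a conformally flat connected sum of $k-1$ copies of $S^1\times S^3$. The residual involution $\iota$ of $M$ has $2k$ fixed points $p_j\pm\varepsilon$, at which $d\iota=-1$. Let $\pi\colon Z\to M$ be the twistor space, and let $\widehat Z$ be its blow-up along the $2k$ twistor lines fixed by $\iota$. Then
$$Y_\varepsilon=\widehat Z/\iota$$
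is a smooth threefold. Its exceptional divisors are quadrics with normal bundle $\cO(2,-2)$. Let $E$ be their union and $E_j$ the one over $p_j+\varepsilon$. We take for $C$ one fibre in each $E_j$, and for $\ell$ the image of a general twistor line.

\begin{lem}\label{lem:Y}
The triple $(Y_\varepsilon,\ell,C)$ is admissible, has $b_3=0$, and belongs to $\mathcal K_{k,0}$. The map $H^1(T_{Y_\varepsilon})\to H^1(N_E)$ is onto.
\end{lem}
\begin{proof}
We have $H^2(M)=0$. Also $H^1(M)^\iota=H^1(\Gamma;\C)=0$, and hence $H^3(M)^\iota=0$. By Leray--Hirsch, $b_3(Y_\varepsilon)=0$. By \cite{Hi}, $H^1(Z,\cO)=H^1(M)$ and $H^2(Z,\cO)=H^3(Z,\cO)=0$. So $H^q(Y_\varepsilon,\cO)=0$ for $q>0$.

The vanishing of $H^2(Z,T_Z)$ is an observation of Eastwood and Singer. This group is the complexified cokernel of one half of the linearized Weyl curvature \cite{DF}. An element of the kernel of the adjoint operator is closed and coclosed in the resolution \cite{GG} of the local system $\mathfrak g$ of conformal Killing fields. So the cokernel injects into $H^2(M;\mathfrak g)$. The latter is zero, because $M$ has a handle decomposition without $2$-handles.

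As in Proposition \ref{prop:sum}, the vector fields on $\widehat Z$ tangent to the exceptional divisors then have no $H^2$. Taking invariants gives $H^2(T_{Y_\varepsilon}(-\log E))=0$, so $H^1(T_{Y_\varepsilon})\to H^1(N_E)$ is onto. Since $H^2(N_E)=0$ and $H^1(N_E)\to H^1(N_E|_C)=H^1(N_C)$ is onto, the triple is admissible.

Choose coordinates on $\PP^3$ in which the twistor line over $p_j$ is $\lambda_j=\{b=0\}$. The ball about $p_j$ lifts to $\{|b|<|\varepsilon||a|\}$, and $\sigma_j[a:b]=[b/\varepsilon:\varepsilon a]$. These formulas make sense for complex $\varepsilon\neq0$, and in the coordinates $[a:b/\varepsilon]$ they do not involve $\varepsilon$. So the construction of $Y_\varepsilon$ can be carried out on the blow-up of $\PP^3\times\Delta$ along $\bigcup\lambda_j\times\{0\}$. The fibre at $\varepsilon=0$ is the space $X_*$ formed from $\PP^3$ and $k$ copies of $Z_0$.
\end{proof}

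The \emph{Paneitz operator} $P$ maps functions on $M$ to $4$-forms. It is conformally invariant, elliptic and self-adjoint. In conformally flat charts $Pf=\Delta^2f\,dx$. For any metric $\mathsf g$ in the conformal class, the Bochner formula gives
\begin{equation}\label{eq:energy}
\int_Mf\,Pf=\int_M|\nabla^2f|^2+\left(\tfrac23\,\mathrm{scal}\cdot\mathsf g-\mathrm{Ric}\right)(\nabla f,\nabla f).
\end{equation}

\begin{prop}[cf. \cite{ES}]\label{prop:ES}
{\rm(i)} A class in $H^{1,1}(Y_\varepsilon)$ that has the same integral over all lines of $\cL$ lies in $H^2(Y_\varepsilon)$.

{\rm(ii)} We have $m(Y_\varepsilon)>0$ if and only if $\ker P$ contains a non-constant $\iota$-invariant function.
\end{prop}
\begin{proof}
\step{1}{Integration along the fibres of $\pi$ is injective on $H^{1,1}(Z)$.}

On a fibre, $\Omega^1_Z\simeq\cO(-2)\oplus\cO(-1)^{\oplus2}$. This bundle has no sections, and its $H^1$ is detected by the integral. Let $\eta$ be a $\bar\partial$-closed $(1,1)$-form with $\pi_*\eta=0$. Solving $\bar\partial$ along the fibres, we may assume that $\eta$ vanishes on vertical $(0,1)$-vectors.

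The horizontal $(0,1)$-forms restrict to $\cO(1)^{\oplus2}$ on each fibre. So $\eta$ restricts to a holomorphic section of $\cO(1)^{\oplus2}\otimes\Omega^1_Z$. These sections form a space of dimension $4$. It is spanned by the tautological horizontal form $\omega_J$ and by the pull-backs of the $2$-forms that have type $(1,1)$ for every $J$ in the fibre, which we call anti-self-dual. Thus $\eta=f\omega_J+\pi^*\beta$, with $f$ a function and $\beta$ an anti-self-dual form on $M$.

Evaluating $\bar\partial\eta=0$ on a vertical $(1,0)$-vector and two horizontal $(0,1)$-vectors gives $f=0$. Then $d\beta$ has no $(1,2)$-part for $J$ or for $-J$, so $d\beta=0$. As $b_2(M)=0$, we conclude that $\beta=0$.

The groups $H^{1,1}(Y_\varepsilon)$ and $H^2(Y_\varepsilon)$ are obtained from $H^{1,1}(Z)^\iota$ and $H^2(Z)=\C\,c_1$ by adding the exceptional classes. So (i) follows, and $m(Y_\varepsilon)=\dim H^{1,1}(Z)^\iota-1$.

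\step{2}{If $\eta$ is a $(1,1)$-form with $dd^c\eta=\pi^*\mu$, then $P(\pi_*\eta)=-8\pi\mu$.}

Over a flat chart, $Z=U\times S^2$, and the horizontal complex structure is $J=\sum n_iI_i$. Here $n\in S^2$, and $I_1,I_2,I_3$ are constant complex structures with K\"ahler forms $\omega_i$. We normalize $d^c=Jd$ on forms of type $(p,p)$. If $\omega_v$ is the area form of $S^2$, then $dd^cn_i=-2n_i\omega_v$.

For $\varphi\in\mathcal C^\infty_c(U)$, put
$$\Phi_i=d(I_id\varphi),\qquad \Phi=\sum n_i\Phi_i,\qquad \Psi=\Phi-\Delta\varphi\,\omega_J .$$
The self-dual part of $\Phi_i$ is $\frac12\Delta\varphi\,\omega_i$. The structure $J$ fixes anti-self-dual forms and reverses the self-dual forms orthogonal to $\omega_J$. Hence
$$d^c\Psi=\sum d^cn_i\wedge\Phi_i-*d\Delta\varphi,\qquad dd^c\Psi=-2\omega_v\wedge\Phi-\Delta^2\varphi\,dx .$$
Since $dd^c(\varphi\omega_v)=\Phi\wedge\omega_v$, we obtain $dd^c(2\varphi\omega_v+\Psi)=-\Delta^2\varphi\,dx$. Wedging with $\eta$ and integrating by parts proves the claim.

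\step{3}{Proof of {\rm(ii)}.}

By Steps 1 and 2, $H^{1,1}(Z)^\iota$ embeds into the invariant kernel of $P$. This gives one implication.

Conversely, let $m(Y_\varepsilon)=0$. As $b_3=0$, the Dolbeault cohomology of $Y_\varepsilon$ is concentrated in bidegrees $(p,p)$. The same then holds for the double complex of invariant forms on $Z$, which therefore satisfies the $\ddb$-Lemma \cite{DGMS}. If $\mu$ is an invariant $4$-form on $M$ of integral zero, then $\pi^*\mu$ is an exact $(2,2)$-form, and so it is $dd^c$-exact. By Step 2, $\mu$ lies in the image of $P$. By self-adjointness, the invariant kernel of $P$ consists of constants.
\end{proof}

\begin{prop}\label{prop:cross}
There are points $p_1,\dots,p_k$ and a radius $\varepsilon_0$ such that $m(Y_{\varepsilon_0})>0$, while $m(Y_\varepsilon)=0$ for $0<\varepsilon<\varepsilon_0$.
\end{prop}
\begin{proof}
\step{1}{For fixed points and small $\varepsilon$, the form \eqref{eq:energy} is positive on non-constant functions.}

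We use a metric of the kind studied by S. Nayatani \cite{Na}. For $\gamma\in\Gamma$, write the pull-back of the round metric as $w_\gamma^4|dx|^2$. Near $D$, a reduced word of length $n$ has spherical derivative at most $C'(C\varepsilon^2)^{n-1}$, with $C$ independent of $\varepsilon$. Hence $w=\sum w_\gamma$ converges for small $\varepsilon$. The convergence is smooth, because the derivatives of $\log w_\gamma$ are locally bounded uniformly in $\gamma$. So $\mathsf g=w^4|dx|^2$ defines an invariant metric on $M$.

Put $u=\log w$ and $u_\gamma=\log w_\gamma$, and let
$$R=\sum_\gamma\frac{w_\gamma}{w}\,(du_\gamma-du)\otimes(du_\gamma-du)\;\geq\;0 .$$
With $\delta$ the Euclidean metric, the Schouten tensor of $\mathsf g$ is $A=-2\nabla^2u+4\,du\otimes du-2|du|^2\delta$. Averaging the same formula for the round metrics $w_\gamma^4\delta$ gives
$$A=\kappa\delta-6R+2(\tr R)\delta\qquad\text{with }\kappa>0 .$$
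Therefore
$$\tfrac23\,\mathrm{scal}\cdot\mathsf g-\mathrm{Ric}=3(\tr A)\delta-2A=(10\kappa+2\tr R)\delta+12R>0 .$$

\step{2}{For suitable points and a suitable radius, the form \eqref{eq:energy} is negative on some invariant function.}

Choose $\varphi\in\mathcal C^\infty_c((0,1)^4)$ with
$$\mathcal I=\int(\partial_0\varphi)^2-(\partial_1\varphi)^2-(\partial_2\varphi)^2-(\partial_3\varphi)^2>0,$$
and then $\rho>0$ with $8\pi^2\rho^2\,\mathcal I>\int(\Delta\varphi)^2$. For a large integer $N$, let the $p_j$ be the points of $N^{-1}\Z^4\cap[0,1]^4$, and let $\varepsilon=\rho N^{-2}$. Let $\chi$ be a cut-off function supported in $\{|x|<\frac12\}$ and equal to $1$ on $\{|x|\le\frac14\}$. On $D$, set
$$f=\varphi+\sum_j\psi_j,\qquad\psi_j=\chi\bigl(N(x-p_j)\bigr)\bigl(\varphi\circ\sigma_j-\varphi(p_j)\bigr).$$
Near the $j$-th boundary sphere, $f$ is $\sigma_j$-invariant. So it defines a smooth invariant function on $M$. Clearly $\int_Df\Delta^2\varphi\to\int(\Delta\varphi)^2$ as $N\to\infty$.

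To compute $\int_Df\Delta^2\psi_j$, put $p_j$ at the origin and let $\nu=\nabla\varphi(p_j)\in\mathbb H$. On $\{\varepsilon\le|x|\le\frac1{4N}\}$, conformal invariance gives $\Delta^2\psi_j\,dx=\sigma_j^*(\Delta^2\varphi\,dx)$. This region contributes $O(\varepsilon^4)$. On $\{\frac1{4N}\le|x|\le\frac1{2N}\}$ we have
$$\Delta^2\psi_j=\varepsilon^2\Delta^2\bigl(\chi(Nx)\langle\nu,x^{-1}\rangle\bigr)+O(\varepsilon^4N^6),\qquad f=\varphi(p_j)+\langle\nu,x\rangle+O(N^{-2}),$$
and the main term of $\Delta^2\psi_j$ is $O(\varepsilon^2N^5)$.

Now $\langle\nu,x^{-1}\rangle=\partial_{\bar\nu}\log|x|$, and $\Delta^2\log|x|=-8\pi^2\delta_0$. The compactly supported distribution $\Delta^2(\chi(Nx)\,\partial_{\bar\nu}\log|x|)$ annihilates affine functions. So its smooth part pairs with $\varphi(p_j)+\langle\nu,x\rangle$ to give $-8\pi^2\langle\nu,\bar\nu\rangle$. Hence, uniformly in $j$,
$$\int_Df\Delta^2\psi_j=-8\pi^2\varepsilon^2\langle\nu,\bar\nu\rangle+O(\varepsilon^2/N).$$
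Since $\varepsilon^2=\rho^2N^{-4}$, the sum over $j$ is a Riemann sum, and
$$\int_Df\Delta^2f\;\longrightarrow\;\int(\Delta\varphi)^2-8\pi^2\rho^2\,\mathcal I\;<\;0 .$$

\step{3}{Conclusion.}

Fix such a configuration and let the radius vary in $(0,\rho N^{-2}]$, choosing invariant metrics that depend smoothly on it. The lowest eigenvalue of $P$ on invariant functions of mean zero is continuous in the radius. It is positive near $0$ and negative at the right endpoint. Let $\varepsilon_0$ be its first zero, and apply Proposition \ref{prop:ES}.
\end{proof}

\begin{thm}\label{thm:jump}
There is a simply connected Moishezon threefold with $b_3=0$ that is deformation equivalent, through manifolds with $H^2(T)=0$, to a threefold with $h^{2,1}>0$. Hence neither the Hodge numbers of a Moishezon manifold nor the degeneration of its Fr\"olicher spectral sequence is preserved by deformations in the large.
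\end{thm}
\begin{proof}
By Corollary \ref{cor:class} and Lemma \ref{lem:hodge}, it is enough to find a floppable triple in $\mathcal K_{k,0}$ with $m>0$.

Let $Y=Y_{\varepsilon_0}$ and $m=m(Y)$. Identify the Kuranishi space of $Y$ with a ball in $H^1(T_Y)$. By Grauert's theorem, the cohomology of $\Omega^1$ on the fibres is computed by a complex $\cO^{b_2+m}\to\cO^m$. The group $H^2(Y)$ spans a subbundle of rank $b_2$ inside its kernel. So the locus where $h^{1,1}>b_2$ is the zero set of an $m\times m$ determinant $\theta$. Let $\kappa(\varepsilon)$ be the classifying map of the family $Y_\varepsilon$, for complex $\varepsilon$ near $\varepsilon_0$. Then $\theta\circ\kappa$ has an isolated zero at $\varepsilon_0$.

By Lemma \ref{lem:Y}, there is $v\in H^1(T_Y)$ whose image in each $H^1(N_{E_j})\simeq H^0(\PP^1,\cO(2))$ has simple zeros. Choose the component of $C$ in $E_j$ over one of these zeros. Consider the family induced by $(\varepsilon,c)\mapsto\kappa(\varepsilon)+cv$. By Hurwitz's theorem, $\theta$ vanishes at points with $c\neq0$ arbitrarily close to $(\varepsilon_0,0)$.

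A fibre $C_\zeta$ of $E_j$ has $h^0(N)=h^1(N)=1$. So near the chosen fibre the relative Douady space is given by one equation $G(\zeta,\varepsilon,c)=0$. All fibres persist for $c=0$, so $G=cG_1$. Up to a unit, $G_1(\zeta,\varepsilon_0,0)$ is the image of $v$ in $H^1(N_{C_\zeta})$, which has a simple zero. Thus $G_1=0$ defines a deformation of the curve over all $(\varepsilon,c)$. For $c\neq0$ it is a reduced isolated point of the Douady space of the fibre. Its normal bundle then has no sections, so it is $\cO(-1)^{\oplus2}$.
\end{proof}

\section{Instability of the decomposition under large deformations}\label{sec:inst}
We now convert the jump of Hodge numbers into a failure of the decomposition by type.

Let $\xi=(X,\ell,C)$ be admissible. Integration over lines associates with a class in $H^{1,1}(X)$ a holomorphic function on $\cL$, and with a class in $H^{2,1}(X)$ a holomorphic $1$-form on $\cL$. We call either of them the \emph{period} of the class. For $\lambda\in\cL$, let $\widetilde X$ be the blow-up along $\lambda$, with exceptional divisor $Q$, and set
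$$\cE=\Omega^1_{\widetilde X}(\log Q),\qquad \cE^\vee\otimes K_{\widetilde X}=\Omega^2_{\widetilde X}(\log Q)(-Q).$$
These sheaves contain the pull-backs of $\Omega^1_X$ and $\Omega^2_X$, respectively. The residue sequence shows that $H^q(\widetilde X,\cE)=H^{1,q}(X)$.

\begin{lem}\label{lem:order}
Let $p\in\{1,2\}$. Suppose that the pull-back of a class in $H^{p,1}(X)$ to the corresponding sheaf above comes from $H^1(\Omega^p_{\widetilde X}(\log Q)(-2Q))$. If $p=1$, its period has a critical point at $\lambda$. If $p=2$, its period vanishes at $\lambda$.
\end{lem}
\begin{proof}
The nowhere vanishing sections of $N_\lambda$ span $T_\lambda\cL$. A family of lines $\Delta_\tau\times\PP^1\to X$ tangent to such a section lifts to $\widetilde X$, and $Q$ pulls back to the reduced divisor $\{\tau=0\}$. Then $\Omega^1(\log Q)(-2Q)$ maps to $\tau^2$ times the relative $1$-forms, and $\Omega^2(\log Q)(-2Q)$ maps to $\tau\,\Omega^2_{\Delta\times\PP^1}$. Integrating along $\PP^1$ gives the result.
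\end{proof}

\begin{lem}\label{lem:AJ}
If $B$ is smooth, some class in $H^{2,1}(X_B)$ has a non-zero period.
\end{lem}
\begin{proof}
The surface $\{x=0\}\subset V_B$ is a cone over $B$. Let $\omega\neq 0$ be a holomorphic $1$-form on $B$. Pull it back to a resolution of the cone and push it forward to $X_B$. This gives a class of type $(2,1)$. A general line meets the cone in two points, lying over $P_1,P_2\in B$, and the period of the class is $P_1^*\omega+P_2^*\omega$.

A general line projects isomorphically to a smooth $(1,1)$-curve $G\subset\Sigma$. Given $G$, the line is determined by a factorization $q|_G=xy$, so it is unique up to $\C^*$ and finitely many choices. As $\dim\cL=4$, the curve $G$ varies in an open subset of $|\cO(1,1)|=\PP^3$. Only a pencil of such curves passes through two distinct points. So $(P_1,P_2)$ varies in an open subset of $B\times B$, and the period is not zero.
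\end{proof}

\begin{defi}
Let $\Lambda\subset H^3(X)$ be a subspace of dimension $g$ on which $h$ is negative definite. The pair $(\xi,\Lambda)$ is \emph{regular} if $\Lambda\to H^{1,2}(X)$ is onto. It is \emph{critical} if:
\begin{enumerate}
\item[(a)] it is not regular;
\item[(b)] it has arbitrarily small regular deformations, with $\Lambda$ kept constant;
\item[(c)] every class in $H^{1,1}(X)$ with constant period lies in $H^2(X)$.
\end{enumerate}
\end{defi}

Since $h^{1,2}=g+m$, a pair is regular if and only if $m=0$ and $\Lambda\cap F=0$. By Propositions \ref{prop:ES} and \ref{prop:cross}, the pair $(Y_{\varepsilon_0},0)$ is critical.

\begin{prop}\label{prop:reduce}
Let $(\xi,\Lambda)$ be critical with $m=m(\xi)>0$, and let $B$ be smooth. Then there is a critical pair $(\xi_1,\Lambda_1)$ with $\xi_1$ in the class $\xi\#X_B$ and $m(\xi_1)<m$.
\end{prop}
\begin{proof}
Write $X'=X_B$, and use primes for the objects attached to it. Put $e=b_2(X)+b_2(X')-1$.

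By (c), some $u\in H^{1,1}(X)$ has non-constant period. Choose $\lambda\in\cL$, disjoint from $\ell$, at which this period is not critical. Subtracting a multiple of $c_1(X)$, we may assume that $\int_\lambda u=0$. Choose $\lambda'\in\cL'$ at which the period of Lemma \ref{lem:AJ} does not vanish. Form $X_*=\widetilde X\cup_Q\widetilde X'$ along $\lambda$ and $\lambda'$. The gluing map will be chosen in Step 1.

Let $\varpi\colon\cX\to S$ be the family of Proposition \ref{prop:sum}, with singular fibres over $\{t=0\}$. Let $\cF$ be the locally free sheaf of relative logarithmic $1$-forms. It restricts to $\cE$ and $\cE'$ on the two components, and to $\Omega^1$ on the smooth fibres. Its restriction $\cA$ to $Q$ is the extension
$$0\to\Omega^1_Q\to\cA\to\cO_Q\to0$$
with class $c_1(N_Q)$, up to sign. Thus $H^0(\cA)=H^2(\cA)=0$ and $H^1(\cA)\simeq\C$. The restriction $H^1(\cE)\to H^1(\cA)$ is the integral over $\lambda$, and likewise for $X'$.

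\step{1}{For a suitable gluing map, all nearby smooth fibres have $h^{1,1}\le e+m-1$.}

We twist by a component of the singular fibre, as in the theory of limit linear series. Let $\cX'$ be the component of $\varpi^{-1}\{t=0\}$ containing $\widetilde X'$, and put $\cG=\cF(-\cX')$. On smooth fibres $\cG\simeq\Omega^1$. By semicontinuity, it suffices to bound $h^1(X_*,\cG)$. There is an exact sequence
$$0\to\cG|_{X_*}\to\cE(-Q)\oplus\cE'(Q)\to\cB\to0,\qquad\cB=\cA\otimes\cO(-1,1).$$
The graded pieces of $\cB$ are $\cO(-3,1)$, $\cO(-1,-1)$ and $\cO(-1,1)$. So $H^0(\cB)=0$, and $H^1(\cB)=H^1(\cO(-3,1))$ is the irreducible representation $\C^2\otimes\C^2$ of $\mathrm{SL}_2\times\mathrm{SL}_2$. Consider the restriction map and the connecting map
$$\mathsf r\colon H^1(\cE(-Q))\to H^1(\cB),\qquad \mathsf d\colon H^1(\cB)\to H^2(\cE').$$

The source of $\mathsf r$ is the hyperplane of classes in $H^{1,1}(X)$ with integral zero over $\lambda$. If $\mathsf r(u)=0$, then $u$ would come from $H^1(\cE(-2Q))$, contradicting Lemma \ref{lem:order}. So $\mathsf r\neq0$.

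If $\mathsf d=0$, then $H^2(\cE')\to H^2(\cE'(Q))$ is injective. By Serre duality, the map
$$H^1\bigl(\Omega^2_{\widetilde X'}(\log Q)(-2Q)\bigr)\to H^1\bigl(\Omega^2_{\widetilde X'}(\log Q)(-Q)\bigr)$$
is then onto. This contradicts Lemma \ref{lem:order} and the choice of $\lambda'$. So $\mathsf d\neq0$.

Changing the gluing map inserts an arbitrary element of $\mathrm{SL}_2\times\mathrm{SL}_2$ between $\mathsf r$ and $\mathsf d$, up to a scalar. By irreducibility, we can arrange that $\mathsf d\circ\mathsf r\neq0$. Now $H^1(X_*,\cG)$ is an extension of $\ker(\mathsf d\circ\mathsf r)$ by $H^1(\cE')$. Hence
$$h^1(X_*,\cG)\le\bigl(h^{1,1}(X)-2\bigr)+b_2(X')=e+m-1 .$$

\step{2}{Construction of a determinant.}

By Mayer--Vietoris, $H^3(X_*)=H^3(X)\oplus H^3(X')$. Put $\Lambda_1=\Lambda\oplus\overline{F'}$. Restriction to a nearby smooth fibre preserves $h$, because the fundamental class of the fibre specializes to the sum of those of the components. So $\Lambda_1$ is a negative definite subspace of dimension $g+1$ in the cohomology of each nearby smooth fibre.

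The sequence $0\to\cF|_{X_*}\to\cE\oplus\cE'\to\cA\to0$ shows that $H^0(X_*,\cF)=H^3(X_*,\cF)=0$, and that
\begin{gather}
H^1(X_*,\cF)=\Bigl\{(v,v')\in H^{1,1}(X)\oplus H^{1,1}(X')\;:\;\int_\lambda v=\int_{\lambda'}v'\Bigr\},\label{eq:H1}\\
H^2(X_*,\cF)=H^{1,2}(X)\oplus H^{1,2}(X').\label{eq:H2}
\end{gather}
By Grauert's theorem, after shrinking $S$, the cohomology of $\cF$ on all fibres is computed by a complex
$$\cO_S^{\,e+m}\longrightarrow\cO_S^{\,g+1+m}$$
in degrees $1$ and $2$, whose differential vanishes at the origin.

Since $R^q\varpi_*\cO=0$ for $q>0$, the map of complexes $\C\to[\cO\to\cF]$ induces maps $R^k\varpi_*\C\to R^{k-1}\varpi_*\cF$ for $k=2,3$. They are compatible with restriction to fibres and to components. On smooth fibres they are the maps in \eqref{eq:fr}.

Let $v\in H^2(X)$ and $v'\in H^2(X')$ have the same integral $n$ over $\lambda$ and $\lambda'$. Then $v-n[Q]$ and $v'$ agree on $Q$, so they come from a class on $X_*$. Its image in \eqref{eq:H1} is $(v,v')$. Thus $H^2(X_*)$ provides $e$ sections of the kernel of the differential which are independent at the origin. We divide by the subbundle that they span. We also lift to $\cO_S^{\,g+1+m}$ the sections of the cokernel given by $\Lambda_1$. This gives a square matrix
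$$\cO_S^{\,m}\oplus(\Lambda_1\otimes\cO_S)\longrightarrow\cO_S^{\,g+1+m}.$$
Let $\theta$ be its determinant. Then $\theta(s)\neq0$ if and only if $\Lambda_1$ spans $H^2(X_s,\cF)$.

On a smooth fibre with $\theta\neq0$, we have $h^{1,1}=e$ and $h^{1,2}=g+1$, and $H^{1,1}$ is spanned by de Rham classes. So such a fibre has $m=0$, $b_2=e$ and $b_3=2(g+1)$.

\step{3}{There are smooth fibres satisfying {\rm(a)} and {\rm(b)}.}

The map $\overline{F'}\to H^{1,2}(X')$ is an isomorphism. By \eqref{eq:H2} and condition (a), $\theta(0)=0$. Gluing small regular deformations of $X$ to $X'$, we find points of $\{t=0\}$, arbitrarily close to $0$, at which $\theta\neq0$.

So the zero set of $\theta$ is a hypersurface through $0$ that is not contained in $\{t=0\}$. Choose a point $s$ on it, close to $0$, with $t(s)\neq0$. Let $\xi_1$ be the fibre over $s$. Its Betti numbers are those found in Step 2. Hence $(\xi_1,\Lambda_1)$ satisfies (a) and (b), and Step 1 gives $m(\xi_1)\le m-1$.

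\step{4}{Condition {\rm(c)} holds on all nearby smooth fibres.}

Periods are holomorphic on the connected manifold $\cL$. By (c), we can therefore choose finitely many pairwise disjoint lines $\ell_i$, all close to $\ell$, such that every class in $H^{1,1}(X)$ with integral zero over all $\ell_i$ lies in $H^2(X)$. Extend the $\ell_i$ to families of lines over $S$.

The kernel of the surjection $\cF\to\bigoplus\Omega^1_{\ell_i/S}$ is flat over $S$. Its $H^1$ on a fibre consists of the classes with integral zero over all $\ell_i$. By \eqref{eq:H1}, on $X_*$ this space has dimension
$$(b_2(X)-1)+(b_2(X')-1)=e-1 .$$
On nearby smooth fibres its dimension is at most $e-1$, so it consists of de Rham classes. A class with constant period differs from an element of this space by a multiple of $c_1$. This proves (c).
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:main}
There is a simply connected Moishezon threefold that is deformation equivalent to a threefold $X$ with
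$$H^{(2,1)}(X)\cap H^{(1,2)}(X)\neq\{0\}.$$
The threefold $X$ is neither complex-\Cp\ nor complex-\Cf\ at the third stage. The families joining the two manifolds can be chosen with smooth bases and constant Hodge numbers, and with $H^2(T)=0$ on every fibre.
\end{thm}
\begin{proof}
Start from the critical pair $(Y_{\varepsilon_0},0)$ and apply Proposition \ref{prop:reduce} repeatedly. After finitely many steps, say $r$, we reach a critical pair $(\xi,\Lambda)$ with $\xi\in\mathcal K_{k,r}$ and $m(\xi)=0$. As the pair is not regular, $\Lambda\cap F\neq0$. So $h$ takes a negative value on $F$.

In a family with $m=0$, the spaces $F$ form a holomorphic subbundle of the flat bundle $H^3$. Hence the properties ``$m=0$'' and ``$h$ takes a negative value on $F$'' hold on all small deformations of $\xi$. By Lemma \ref{lem:zar} and Corollary \ref{cor:class}, we may assume that $\xi$ is floppable. Then $\xi^+$ has both properties, and it is equivalent to a Moishezon threefold $X_0$.

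By Lemma \ref{lem:hodge}, $X_0$ is simply connected, $m(X_0)=0$, and $h$ is positive definite on $F(X_0)$. By Lemma \ref{lem:zar}, we can join $X_0$ to $\xi^+$ by a chain of families over connected manifolds whose fibres are all admissible and have $m=0$. These fibres have $H^2(T)=0$ and the same Hodge numbers. Along a path in this chain, the form $h|_F$ varies continuously. It is positive definite at one end and takes a negative value at the other. So it is degenerate on some fibre $X$, and Lemma \ref{lem:hodge}(ii) completes the proof.
\end{proof}

\begin{cor}\label{cor:products}
In every dimension $n\geq3$, there is a simply connected Moishezon manifold that is deformation equivalent to a manifold which is not complex-\Cp\ at the third stage, and so fails the $\ddb$-Lemma. There is also a Moishezon fourfold that is deformation equivalent to a fourfold which is neither \Cp\ nor \Cf\ at the fourth stage.
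\end{cor}
\begin{proof}
For the first claim, multiply the families by $\PP^{n-3}$.

For the second, multiply them by an elliptic curve with coordinate $z$. The space $F\cap\bar F\subset H^3(X)$ contains a non-zero real class. It is represented both by a closed $(2,1)$-form $\alpha$ and by $\bar\alpha$. The real forms
$$\alpha\wedge dz+\bar\alpha\wedge d\bar z\qquad\text{and}\qquad\bar\alpha\wedge dz+\alpha\wedge d\bar z$$
have types $(3,1)+(1,3)$ and $(2,2)$, and they represent the same non-zero class. So the product is not \Cp\ at the fourth stage. This class is orthogonal to every class of degree four and of pure real type. By Poincar\'e duality, the product is not \Cf\ at that stage either.
\end{proof}

\end{document}
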